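\documentclass[aps,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1:} }{ $\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Pinning and convergence to equilibrium in dissipative Klein-Gordon lattices\\ of arbitrary size and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped Klein-Gordon lattice with a polynomial or trigonometric multi-well potential, such as the $\phi^4$ or the sine-Gordon potential. On the infinite lattice $\Z^d$, in every dimension and for every positive coupling and damping, we prove that each solution of finite energy converges to a single equilibrium. The same holds for bounded data of infinite energy that are close to a vacuum far from the origin. Compactness comes from pinned planar kinks, which act as barriers although the dynamics has no comparison principle. For the chain with Dirichlet ends, we bound the length of every orbit in terms of its energy alone, independently of the number of oscillators. An explicit real analytic potential for which both results fail shows that they do not follow from the \L{}ojasiewicz inequality by itself.
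\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the damped discrete Klein-Gordon (DKG) equation
\begin{equation}\label{dkg}
\ddot U_n+\delta\dot U_n=k\Delta U_n-W'(U_n),\qquad n\in\Z^d,\quad k,\delta>0 .
\end{equation}
Here $U_n(t)$ is real, $\Delta U_n=\sum_{n'\sim n}(U_{n'}-U_n)$ is the nearest-neighbor Laplacian, $k$ is the coupling and $\delta$ the damping. The leading example of an on-site potential is the $\phi^4$ double well
\begin{equation}\label{phi4}
W(u)=\frac{\omega^2}{4\beta}(1-\beta u^2)^2,\qquad \omega,\beta>0 .
\end{equation}
More generally, we assume the following.
\begin{itemize}
\item[(W)] $W$ is a real polynomial or trigonometric polynomial, $W\ge0$ on $\R$, the set $\cV$ of its real zeros (the \emph{vacua}) is not empty, and $W''>0$ on $\cV$.
\end{itemize}
This also covers the $\phi^6$, sine-Gordon and double sine-Gordon lattices.

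Frantzeskakis, Karachalios, Kevrekidis, Koukouloyannis and Vetas \cite{FKKKV} proved that every solution of (\ref{dkg})-(\ref{phi4}) on a finite chain with Dirichlet ends converges to a single equilibrium. They used the method of \L{}ojasiewicz and Simon \cite{Loj,Simon}, in the form given to it by Haraux and Jendoubi \cite{HJ98,HJ11}. The method needs a limit point of the orbit. This is automatic on a finite chain, but on an infinite lattice kinks and droplets might drift away. For the same reason, the argument gives no control as the chain becomes long.

The results that we know for unbounded systems reflect this difficulty. For bounded solutions on lattices of dimension one or two, Slijep\v{c}evi\'c \cite{Slij} showed that the orbit is locally close to the \emph{set} of equilibria for almost all times. He also gave conditions under which coarsening never stops. Carpio \cite{Carpio} proved the local stability of static kinks in damped chains. In the continuum, Burq, Raugel and Schlag \cite{BRS} obtained convergence of global solutions of the focusing equation under radial symmetry, which rules out drift. On the line and for generic potentials, Risler \cite{Risler} showed that solutions close to stable states at infinity approach a pattern of traveling fronts and of stationary profiles that move slowly apart.

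On a lattice, drift is opposed by pinning, which is classical at weak coupling \cite{Keener,MS}. For the first-order $\phi^4$ chain, Cicalese, Melillo and Solombrino \cite{CMS} recently proved the continuum law of layer motion in a regime where the ratio of lattice spacing to layer width tends to zero, and pinning when this ratio exceeds $3$. Their analysis leaves out small fixed ratios. There the pinning force is exponentially small, and the results below must hold in this regime too.

We prove two theorems, with no restriction on $k$ or $\delta$ and no genericity assumption.
\begin{itemize}
\item On $\Z^d$, for every $d\ge1$, every solution of finite energy converges to a single equilibrium, at least at an algebraic rate. So does every solution with bounded data that are uniformly close to a vacuum at infinity (Theorem \ref{T1}).
\item On the chain of \cite{FKKKV}, the length of an orbit is bounded by a function of its energy which does not depend on the number of oscillators (Theorem \ref{T2}). This contains the convergence theorem of \cite{FKKKV}.
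\end{itemize}
To our knowledge both statements are new.

The starting point is Ushiki's theorem \cite{Ushiki} that entire maps of the plane have no saddle connections. With a variational argument in the spirit of Aubry and Le Daeron \cite{ALD}, it yields strict planar sub- and supersolutions at every coupling. The link between pinning and the absence of a continuous family of kinks is known; see, e.g., \cite{CB}. The main new step is to use such barriers for an inertial dynamics, which can cross them. We show that each crossing dissipates a fixed amount of energy, so that only finitely many well separated barriers are ever crossed. This confines the solution in all directions. It needs no information on the localized equilibria in dimension $d\ge2$, which we do not know to be isolated.

The barriers are constructed in Section II. Section III treats the infinite lattice, and Section IV gives the estimate for chains of arbitrary length. Section V contains the counterexample, and Section VI some open questions. The \L{}ojasiewicz inequalities that we need are collected in the Appendix.

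\section{Pinned kinks and barriers}

\paragraph{Preliminaries.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ell^2$, and $|n|=\sum_i|n_i|$. Constants $c,C>0$ may depend on $d,k,\delta,W$ without mention. We set
\[
F(U)=\frac k2\sum_{\text{bonds }nn'}(U_n-U_{n'})^2+\sum_nW(U_n),\qquad
J(U)=k\Delta U-W'(U),\qquad H=\frac12\|\dot U\|^2+F(U).
\]
Thus $J=-\nabla F$, and the equilibria are the zeros of $J$. We denote by $J_1$ the operator $J$ in dimension one.

The set $\cV$ is finite, or finite modulo the period of $W$. We fix $r_0\in(0,1)$ so that distinct vacua are more than $4r_0$ apart and
\begin{equation}\label{r0}
|W''(a+w)-W''(a)|\le\tfrac12W''(a)\qquad\text{for } a\in\cV,\ w\in\C,\ |w|\le2r_0 .
\end{equation}
A bond is \emph{good} if the values of $U$ at its two ends are within $r_0$ of the same vacuum, and \emph{bad} otherwise. On a bad bond, either $W\ge c$ at one end or the jump of $U$ is at least $2r_0$. Hence $F(U)\le E$ allows at most $CE$ bad bonds.

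A \emph{background} $A$ is a constant configuration with value in $\cV$ if $d\ge2$. If $d=1$, it is a configuration equal to $a_-\in\cV$ for $n\le0$ and to $a_+\in\cV$ for $n>0$. Since the bad bonds are finite in number and the vacua are nondegenerate, $F(U)<\infty$ if and only if $U\in A+\ell^2$ for some background.

Along a lattice line, $U$ changes by at most $2r_0$ over a run of good bonds, and by at most $(2E/k)^{1/2}$ across a bad bond. Moreover $|W'|^2\le CW$ on bounded sets. Therefore
\begin{equation}\label{apriori}
F(U)\le E\quad\Longrightarrow\quad \|U\|_\infty+\|J(U)\|+\|DJ(U)\|\le C(E,A).
\end{equation}

We also consider the \emph{Dirichlet chain}, in which (\ref{dkg}) holds for $1\le n\le K$ and $U_0=U_{K+1}=0$. There $F$ includes the two end bonds and the potential of the $K$ moving sites. The same argument gives (\ref{apriori}) with a constant independent of $K$.

\paragraph{Kinks do not form continuous families.}
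In dimension one, equilibria solve the recurrence
\begin{equation}\label{rec}
k(x_{n+1}-2x_n+x_{n-1})=W'(x_n).
\end{equation}
The next lemma is a form of Ushiki's theorem \cite{Ushiki}. We include a proof because we need it for complex solutions.

\begin{lemma}\label{Lush}
At most countably many complex solutions of (\ref{rec}) on $\Z$ tend to vacua as $n\to\pm\infty$. At most countably many complex sequences $(x_n)_{n\ge0}$ with $x_0=0$ solve (\ref{rec}) for $n\ge1$ and tend to a vacuum.
\end{lemma}
\begin{proof}
Eq.~(\ref{rec}) is the iteration of the automorphism $(x,y)\mapsto(y,2y+W'(y)/k-x)$ of $\C^2$. For $a\in\cV$, the point $(a,a)$ is a saddle with multipliers $\lambda_a>1$ and $1/\lambda_a$. Poincar\'e's parametrization of its unstable manifold \cite[Ch.~6]{MNTU} gives an entire function $\varphi_a$, with $\varphi_a(0)=a$ and $\varphi_a'(0)=1$, that has two properties. The solutions tending to $a$ as $n\to-\infty$ are exactly $x_n=\varphi_a(\lambda_a^nz)$, $z\in\C$. The map $P(z)=(\varphi_a(z),\varphi_a(\lambda_az))$ is an injective immersion.

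By reflection, the solutions tending to $b\in\cV$ as $n\to+\infty$ are $x_n=\varphi_b(\lambda_b^{-n}w)$, and $\tilde P(w)=(\varphi_b(w),\varphi_b(w/\lambda_b))$ is an injective immersion. The second assertion follows, because $\varphi_b$ has at most countably many zeros.

For the first assertion, it suffices to show that the closed set $Z=\{(z,w):P(z)=\tilde P(w)\}$ is discrete. Let $(z_0,w_0)\in Z$. Choose holomorphic coordinates $(\xi,\zeta)$ near $\tilde P(w_0)$ in which $\tilde P(w)=(w,0)$ for $w$ near $w_0$. Locally, $Z$ is given by $\zeta(P(z))=0$, $w=\xi(P(z))$. So either $(z_0,w_0)$ is isolated, or $Z$ is locally a holomorphic graph over a disc around $z_0$.

Suppose that the closed set $Z'$ of non-isolated points is not empty. By the injectivity of $P$ and $\tilde P$, it is the graph of an injective holomorphic function $h$ on an open set $\Omega\subset\C$. A point of $Z$ with $zw=0$ corresponds to a constant solution, so that $a=b$ and $z=w=0$. This point is isolated, since $P'(0)$ and $\tilde P'(0)$ are independent. Thus $0\notin\Omega$ and $h$ has no zeros.

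Since $Z'$ is closed, $h(z)\to\infty$ as $z$ tends to a point of $\partial\Omega$. The function $g$ equal to $1/h$ on $\Omega$ and to $0$ elsewhere is therefore continuous, and it is holomorphic off its zero set. By Rad\'o's theorem \cite[Ch.~12]{Rudin}, $g$ is entire. It is not constant and takes each nonzero value at most once, so it is injective by the open mapping theorem. Hence $g(z)=z/z_1$ for some $z_1\ne0$, and $\varphi_a(z)=\varphi_b(z_1/z)$ for all $z\neq0$. Then $\varphi_a$ is bounded, and so constant, which is a contradiction.
\end{proof}

\paragraph{Construction of the barriers.}
We first find kinks that are subsolutions, strict at one site.

\begin{lemma}\label{Lkink}
(i) Let $s\notin\cV$, and let $b$ be the smallest vacuum above $s$, assumed to exist. There is a nondecreasing sequence $(Q_n)_{n\ge0}$ in $[s,b)$ with $Q_0=s$, $Q_n\to b$ and $J_1(Q)_n=0$ for $n\ge1$.

(ii) Let $a<b$ be consecutive vacua. There is a nondecreasing sequence $(Q_n)_{n\in\Z}$ in $(a,b)$, with limits $a$ and $b$, such that $J_1(Q)_n=0$ for $n\ne0$ and $J_1(Q)_0>0$.
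\end{lemma}
\begin{proof}
(i) We minimize the energy of the half-line among real sequences with $Q_0=s$ and $Q_n\to b$. Replacing $Q_n$ by $\min(Q_n,b)$ does not increase the energy. Neither does deleting every term that is smaller than an earlier one, and padding with $b$ if only finitely many remain. Indeed, this drops nonnegative terms, and the jump to each retained term does not grow.

So there is a minimizing sequence of nondecreasing configurations with values in $[s,b]$. By Fatou's lemma, a pointwise limit $Q$ has energy at most the infimum. It tends to a vacuum in $[s,b]$, which must be $b$. Thus $Q$ is a minimizer, and it solves (\ref{rec}) for $n\ge1$. If $n$ were the first index with $Q_n=b$, then $Q_{n+1}=b$, and (\ref{rec}) would give $Q_{n-1}=b$. Hence $Q_n<b$.

(ii) For $s\in(a,b)$, let $\Pi(s)$ be the infimum of $F$ over sequences with limits $a$, $b$ and with $Q_0=s$. By the proof of (i) on both half-lines, it is attained at a nondecreasing $Q^s$ with values in $(a,b)$. The same compactness argument shows that $\Pi$ is lower semicontinuous.

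Suppose that $\Pi$ is nondecreasing. Translating $Q^s$ gives $\Pi(Q^s_n)\le\Pi(s)$ for every $n$. As $Q^s_n\to b$, we get $\Pi(s)\geq\sup\Pi$, so $\Pi$ is constant. Then each $Q^s$ minimizes $F$ also under small changes of $Q_0$, and solves (\ref{rec}) on all of $\Z$. This contradicts Lemma \ref{Lush}.

Hence there are $s_0<s_1$ and $\sigma>0$ with $\Pi(s_1)+\sigma s_1<\Pi(s_0)+\sigma s_0$. The minimum of $\Pi(s)+\sigma s$ on $[s_0,s_1]$ is attained at some $s>s_0$. For $Q=Q^s$, a small decrease of $Q_0$ cannot lower $F(Q)+\sigma Q_0$. This means that $J_1(Q)_0\ge\sigma$.
\end{proof}

\begin{proposition}\label{Pbar}
Let $a\in\cV$ and $M>|a|$. For every sufficiently small $\eps>0$ there are $N\in\mathbb N$, $\eta>0$ and sequences $q^\pm$ on $\Z$ such that:
\begin{enumerate}
\item[(a)] $q^-_n<-M$ and $q^+_n>M$ for $n\le0$;
\item[(b)] $q^-_n\le a-\eps$ and $q^+_n\ge a+\eps$ for all $n$, with equality for $n\ge N$;
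\item[(c)] $J_1(q^-)_n\ge\eta$ and $J_1(q^+)_n\le-\eta$ for $n\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $q^-$. The construction for the potential $W(-u)$ then gives $q^+$.

Let $Q$ be a kink from Lemma \ref{Lkink}(ii), joining $a'$ to $b'$, and put $(L\psi)_n=k\Delta\psi_n-W''(Q_n)\psi_n$. Choose $n_0\geq 2$ and $c>0$ so that $W''(Q_n)\ge c$ for $|n|\ge n_0$, and set $\psi_n=-1$ for these $n$. Then $(L\psi)_n\ge c$ for $|n|>n_0$. Next, for $n=n_0,\dots,2$ in turn, choose $\psi_{\pm(n-1)}$ so large that $(L\psi)_{\pm n}\ge c$. Finally choose $\psi_0$ so large that $(L\psi)_{\pm1}\ge c$.

Uniformly in $n$ we have $J_1(Q+\eps\psi)=J_1(Q)+\eps L\psi+O(\eps^2)$. Since $J_1(Q)_0>0$, for small $\eps$ this is at least $c\eps/2$ at every site. Also $Q+\eps\psi\le b'-\eps$ for small $\eps$, because $Q_{n_0}<b'$. Replacing $Q_n$ by its limits for very large $|n|$ changes $J_1$ by as little as we please. We obtain a \emph{step}: a sequence bounded above by $b'-\eps$, equal to $a'-\eps$ far to the left and to $b'-\eps$ far to the right, with $J_1\ge c\eps/4$ everywhere.

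Now fix $s<-M-1$ with $s\notin\cV$, and let $a_1<\dots<a_l=a$ be the vacua in $(s,a]$. Apply the same perturbation, on $n\ge0$ only, to the sequence of Lemma \ref{Lkink}(i). The result starts below $-M$, is eventually equal to $a_1-\eps$, and has $J_1\ge c\eps/4$ for $n\ge1$. Extend it by a constant to $n<0$. Then append the steps from $a_i-\eps$ to $a_{i+1}-\eps$, for $i=1,\dots,l-1$, joining them along their constant parts.
\end{proof}

\section{Convergence to equilibria on the infinite lattice}

To include data of infinite energy, we work with the forced equation
\begin{equation}\label{forced}
\ddot V+\delta\dot V=J(V)+f(t),\qquad V\in C^2([0,\infty);A+\ell^2).
\end{equation}
For data of finite energy, one can take $V=U$ and $f=0$ throughout.

\paragraph{Confinement.}
We begin with a linear estimate.

\begin{lemma}\label{Llin}
There are $C,\kappa,\gamma>0$ such that, for every $a\in\cV$, each $\ell^\infty$-valued solution of $\ddot w+\delta\dot w-k\Delta w+W''(a)w=g$ satisfies
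\[
|w_n(t)|+|\dot w_n(t)|\le C\sum_pe^{-\kappa|n-p|}\Big[e^{-\gamma t}\big(|w_p(0)|+|\dot w_p(0)|\big)+\int_0^te^{-\gamma(t-s)}|g_p(s)|\,ds\Big].
\]
\end{lemma}
\begin{proof}
Let $y(t,\lambda)$ solve $\ddot y+\delta\dot y+\lambda y=0$ with $y(0)=0$, $\dot y(0)=1$. The fundamental solution is
\[
G_n(t)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{in\cdot\xi}\,y\Big(t,W''(a)+2k\sum_{l=1}^d(1-\cos\xi_l)\Big)\,d\xi .
\]
For $\lambda$ in a small complex neighborhood of $[W''(a),W''(a)+4dk]$, both characteristic roots have real part at most $-2\gamma<0$. So $y,\dot y,\ddot y=O(e^{-\gamma t})$ uniformly there. Shifting each $\xi_l$ by $i\kappa\operatorname{sgn}n_l$, with $\kappa$ small, gives $|G_n|+|\dot G_n|+|\ddot G_n|\le Ce^{-\gamma t-\kappa|n|}$. The lemma follows from Duhamel's formula.
\end{proof}

The next proposition is the source of compactness.

\begin{proposition}\label{Pconf}
Let $A_n=a$ for $n_1>0$, and let $M>|a|$ and $\eps>0$. There are $\eps',C_*>0$, depending only on $a,M,\eps$, with the following property. Suppose that $V$ solves (\ref{forced}), that $|V_n|,|\dot V_n|\le M$ and $|f_n|\le\eps'$ for all $n$ and $t$, and that
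\[
D:=\int_0^\infty\|\dot V\|^2dt<\infty,\qquad |V_n(0)-a|+|\dot V_n(0)|\le\eps'\quad\text{for } n_1\ge0 .
\]
Then $|V_n(t)-a|<\eps$ for all $t\ge0$ and all $n$ with $n_1\ge C_*(1+D)$.
\end{proposition}
\begin{proof}
We may assume that $\eps$ is small. Take $q^\pm,N,\eta$ from Proposition \ref{Pbar}, and let $\eps'<\eps$. For an integer $X\ge0$, say that \emph{the barrier at $X$ holds} at time $t$ if
\[
q^-_{n_1-X}<V_n(t)<q^+_{n_1-X}\qquad\text{for all } n\in\Z^d .
\]
All barriers hold at $t=0$. A violation can occur only where $n_1>X$ and $|V_n-a|\ge\eps$. On a bounded time interval there are finitely many such sites, since $V$ is continuous with values in $A+\ell^2$. So a barrier that fails has a first time of failure $t_X$. At that time the weak inequalities hold everywhere, with equality at some site $n^X$ with $n^X_1>X$.

\emph{Step 1: the contact is close to $X$.} The function $w=V-a$ solves the equation of Lemma \ref{Llin} with $g=f+W''(a)w-W'(a+w)$. For $t\le t_X$ and $p_1\ge X+N$ we have $|w_p|\le\eps$, and so $|g_p|\le\eps'+C\eps^2$. At the other sites, $g$ and the initial data are bounded in terms of $M$. Hence
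\[
|w_n(t)|\le C(\eps'+\eps^2)+C_Me^{-\kappa(n_1-X-N)}\qquad\text{for } t\le t_X,\ n_1\ge X+N,
\]
where $C$ does not depend on $\eps$. We may assume that $C\eps^2<\eps/3$ and $C\eps'<\eps/3$. Choose an integer $L>0$ with $C_Me^{-\kappa L}<\eps/3$. Then $|w_n(t_X)|<\eps$ for $n_1\ge X+N+L$, so that
\begin{equation}\label{slab}
X<n^X_1<X+N+L .
\end{equation}

\emph{Step 2: the contact dissipates energy.} Write $n=n^X$, and suppose that the contact is with $q^-$; the other case is symmetric. At time $t_X$, $V$ equals the barrier at $n$ and is not below it at the neighbors of $n$. Thus $J(V)_n\ge J_1(q^-)_{n_1-X}\ge\eta$.

The time derivative of $J(V)_n$ is bounded in terms of $M$. So $J(V)_n\ge\eta/2$ on $[t_X,t_X+\tau]$, with $\tau=\tau(M,\eta)>0$. Taking $\eps'\le\eta/4$, we have $\ddot V_n+\delta\dot V_n\ge\eta/4$ on this interval. Let $\chi\ge0$ be a fixed nonzero smooth function supported in $(0,\tau)$. Then
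\[
\frac\eta4\int_0^\tau\chi\,ds\le\int_0^\tau\dot V_n(t_X+s)\,\big(\delta\chi(s)-\chi'(s)\big)\,ds .
\]
By the Cauchy-Schwarz inequality, $\int_0^\infty\dot V_n^2\,dt\ge c_*$, where $c_*>0$ depends only on $\eta$, $\tau$ and $\delta$.

\emph{Step 3: counting.} Consider the barriers at $X=i(N+L)$, $i=0,1,2,\dots$. By (\ref{slab}), those that fail have distinct contact sites. By Step 2, at most $D/c_*$ of them fail. So some barrier with $X\le(N+L)D/c_*$ holds for all time, and $|V_n(t)-a|<\eps$ for $n_1\ge X+N$.
\end{proof}

\begin{remark}
{\rm By symmetry, Proposition \ref{Pconf} applies to any half-space bounded by a plane $n_l=\text{const}$. Suppose that the data of (\ref{dkg}) equal $(A,0)$ outside $[-R,R]^d$. Then $D\le H(0)/\delta$, and $U(t)$ stays $\eps$-close to $A$, for all time, outside the box of radius $R+C(1+H(0))$. The constant depends only on $\eps$, $A$ and a sup-norm bound of $(U,\dot U)$.}
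\end{remark}

\paragraph{Energy estimates.}
We use the modified energy of \cite{HJ98}, with a correction for the forcing as in \cite{CJ}. The next two lemmas also hold on the Dirichlet chain, with constants independent of $K$.

\begin{lemma}\label{Llyap}
Let $V$ solve (\ref{forced}) with $\|f(t)\|\le\rho(t):=\rho_0e^{-\gamma_0t}$, where $\rho_0\ge0$ and $\gamma_0>0$. Put $\Gamma=\|\dot V\|+\|J(V)\|+\rho$. There is a $C^1$ function $\cE(t)$ such that
\begin{equation}\label{lyap}
F(V)+\Gamma\le C,\qquad |\cE-F(V)|\le C\Gamma^2,\qquad \dot\cE\le-c\,\Gamma^2 .
\end{equation}
The constants depend only on $A,\rho_0,\gamma_0$ and an upper bound for $H(0)$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{bal}
\dot H=-\delta\|\dot V\|^2+\langle f,\dot V\rangle\le-\frac\delta2\|\dot V\|^2+\frac1{2\delta}\|f\|^2 .
\end{equation}
So $H$ is bounded. By (\ref{apriori}), $\Gamma$ is bounded and $\|DJ(V)\|\le\Lambda$ for some $\Lambda$. Writing $J=J(V)$, we compute
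\[
\frac d{dt}\langle J,\dot V\rangle=\langle DJ(V)\dot V,\dot V\rangle+\langle J,J-\delta\dot V+f\rangle
\ge\frac12\|J\|^2-(\Lambda+\delta^2)\|\dot V\|^2-\rho^2 .
\]
Take $\cE=H-\nu\langle J,\dot V\rangle+C_1\rho^2$, with $\nu(\Lambda+\delta^2)=\delta/4$ and $2\gamma_0C_1=1+\nu+1/(2\delta)$. Then $\dot\cE\le-\frac\delta4\|\dot V\|^2-\frac\nu2\|J\|^2-\rho^2$, and (\ref{lyap}) follows.
\end{proof}

\begin{lemma}\label{Llen}
In the setting of Lemma \ref{Llyap}, let $0<\theta\le1/2$ and let $\cC\subset\R$ be a finite nonempty set. Suppose that
\begin{equation}\label{loj}
\dist(F(V),\cC)^{1-\theta}\le C_0\|J(V)\|\qquad\text{on }[t_1,t_2].
\end{equation}
Then $\dist(\cE,\cC)^{1-\theta}\le C\Gamma$ on $[t_1,t_2]$, and
\begin{equation}\label{len}
\int_{t_1}^{t_2}\Gamma\,dt\le C\big(\cE(t_1)-\cE(t_2)\big)^\theta .
\end{equation}
Here $C$ depends only on $C_0$, $\theta$, the cardinality of $\cC$ and the constants in (\ref{lyap}).
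\end{lemma}
\begin{proof}
The first claim follows from (\ref{lyap}) and (\ref{loj}), since $\Gamma$ is bounded and $2(1-\theta)\ge1$. If $\Gamma$ vanishes at some time, then $\rho_0=0$, the solution is stationary, and (\ref{len}) is trivial. Otherwise $\cE$ is strictly decreasing, and outside a finite set of times
\[
\Gamma\le -C\dot\cE/\Gamma\le-C\dot\cE\sum_{v\in\cC}|\cE-v|^{\theta-1}.
\]
The integral of $|e-v|^{\theta-1}$ over an interval of length $l$ is at most $2l^\theta/\theta$. This gives (\ref{len}).
\end{proof}

\paragraph{Data of infinite energy.}
The tail of such data can be removed at the cost of a decaying force.

\begin{lemma}\label{Lred}
There is $\eps_0>0$ with the following property. Let $A$ be a background, and let $U(0),\dot U(0)\in\ell^\infty$ satisfy
\begin{equation}\label{data}
\limsup_{|n|\to\infty}\big(|U_n(0)-A_n|+|\dot U_n(0)|\big)<\eps_0 .
\end{equation}
Then the solution of (\ref{dkg}) is global. Moreover $U=V+S$, where $V$ solves (\ref{forced}) and $\|S\|_\infty+\|\dot S\|_\infty+\|f\|$ decays exponentially in time.
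\end{lemma}
\begin{proof}
The local energy $e_n=\frac12\dot U_n^2+\frac k4\sum_{n'\sim n}(U_{n'}-U_n)^2+W(U_n)\ge0$ satisfies
\[
\dot e_n=-\delta\dot U_n^2+\frac k2\sum_{n'\sim n}(\dot U_{n'}+\dot U_n)(U_{n'}-U_n).
\]
The flux term is antisymmetric in $n,n'$ and bounded by $C(e_n+e_{n'})$. So for $0<\sigma\le1$ and any $p$, the sum $I=\sum_ne^{-\sigma|n-p|}e_n$ satisfies $\dot I\le C\sigma I$. It follows that the $\ell^\infty$ solution is global, and that
\begin{equation}\label{subexp}
\|U(t)\|_\infty+\|\dot U(t)\|_\infty\le C_\sigma e^{\sigma t}\qquad\text{for every }\sigma>0 .
\end{equation}

Next let $a+w$ solve (\ref{dkg}), with $a\in\cV$ and $|w_n(0)|+|\dot w_n(0)|\le\eps_0$ for all $n$. Put $m(t)=\sup_{s\le t}e^{\gamma s/2}(\|w(s)\|_\infty+\|\dot w(s)\|_\infty)$. Lemma \ref{Llin} gives $m\le C\eps_0+Cm^2$ as long as $m\le1$. For small $\eps_0$, continuity shows that $m\le2C\eps_0$ for all time.

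If $d\ge2$, let $S$ be such a function $w$, with data $(U(0)-A,\dot U(0))$ outside a large box and zero inside. If $d=1$, construct $w^\pm$ near $a_\pm$ in the same way from the two tails of the data, and set $S_n=w^-_n$ for $n\le0$ and $S_n=w_n^+$ for $n>0$. In both cases
\[
\ddot S+\delta\dot S=k\Delta S-W'(A+S)+R ,
\]
where $R$ is supported on at most two sites, and $S,\dot S,R$ are $O(e^{-\gamma t/2})$ in $\ell^\infty$.

Put $V=U-S$ and $z=V-A$. Then
\[
\ddot z+\delta\dot z=k\Delta z-\big[W'(A+S+z)-W'(A+S)\big]+k\Delta A-R .
\]
The bracket has the form $c_n(t)z_n$, with coefficients bounded on bounded time intervals. So this is a linear equation whose data and source have finite support. By uniqueness, $z\in C^2([0,\infty);\ell^2)$. Thus $V$ solves (\ref{forced}) with
\[
f=-\big[W'(A+z+S)-W'(A+z)-W'(A+S)+W'(A)\big]-R .
\]
Since $W'''$ grows at most polynomially, (\ref{subexp}) with small $\sigma$ gives $\|f\|\le Ce^{-\gamma t/4}(1+\|z\|)$.

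Let $Y(t)=1+\int_0^t\|f\|^2$. By (\ref{bal}), $\int_0^t\|\dot V\|^2\le CY(t)$, and hence $\|z(t)\|^2\le C(1+t)Y(t)$. Therefore $\dot Y=\|f\|^2\le C(1+t)e^{-\gamma t/2}Y$. By Gronwall's lemma $Y$ is bounded, and so $\|f\|\le Ce^{-\gamma t/5}$.
\end{proof}

\paragraph{The convergence theorem.}
We can now prove the first main result. Data of finite energy satisfy (\ref{data}) for a suitable background.

\begin{theorem}\label{T1}
Let $d\ge1$ and $k,\delta>0$, and assume (W). For every solution of (\ref{dkg}) whose data are bounded and satisfy (\ref{data}), there are an equilibrium $\Phi\in A+\ell^2$ and $\alpha>0$ such that
\[
\|U(t)-\Phi\|_\infty+\|\dot U(t)\|_\infty=O(t^{-\alpha})\qquad\text{as }t\to\infty .
\]
If the data have finite energy, this holds in the $\ell^2$ norm, and $\int_0^\infty\|\dot U\|\,dt<\infty$. If $DJ(\Phi)$ is invertible on $\ell^2$, the convergence is exponential.
\end{theorem}
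\begin{proof}
Let $V$ and $f$ be given by Lemma \ref{Lred}; for finite energy, take $V=U$ and $f=0$. It suffices to prove the $\ell^2$ statements for $V$. By Lemma \ref{Llyap} and (\ref{apriori}), $V$ and $\dot V$ are bounded in $\ell^\infty$, and $\int_0^\infty\Gamma^2dt<\infty$. Choose $t_j\to\infty$ with $\Gamma(t_j)\to0$.

\emph{Existence of a limit point.} Take $\eps=r_0$ in Proposition \ref{Pconf}, and choose $T$ so that $\|f(t)\|\le\eps'$ for $t\ge T$. As $V(T)-A$ and $\dot V(T)$ lie in $\ell^2$, the proposition applies from time $T$ to a distant half-space in each of the $2d$ coordinate directions. We obtain a finite box $\cB$ with
\[
|V_n(t)-A_n|<r_0\qquad\text{for all } t\ge T,\ n\notin\cB .
\]
For $z=V(t_i)-V(t_j)$ with $t_i,t_j\ge T$, it follows from (\ref{r0}) that
\[
-\big\langle J(V(t_i))-J(V(t_j)),z\big\rangle\ge c\|z\|^2-C\sum_{n\in\cB}z_n^2 .
\]
Pass to a subsequence along which $V(t_j)$ converges on $\cB$. Since $\|J(V(t_j))\|\to0$, this subsequence is Cauchy in $A+\ell^2$. Its limit $\Phi$ is an equilibrium. By (\ref{lyap}), $\cE(t)$ decreases to $F(\Phi)$.

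\emph{Convergence.} By Lemma \ref{LLS}, the inequality (\ref{loj}) holds with $\cC=\{F(\Phi)\}$ while $V$ is in a ball $\|V-\Phi\|\le r$. Put $y=\cE-F(\Phi)\ge0$. Choose $j$ so large that $\|V(t_j)-\Phi\|<r/2$ and $Cy(t_j)^\theta<r/2$, with $C$ from (\ref{len}). Then (\ref{len}) shows that $V$ cannot reach the boundary of the ball after $t_j$. Consequently
\[
\|V(t)-\Phi\|\le\int_t^\infty\Gamma\,ds\le Cy(t)^\theta\qquad\text{for } t\ge t_j .
\]

\emph{Rate.} By (\ref{lyap}) and Lemma \ref{Llen}, $\dot y\le-cy^{2(1-\theta)}$. So $y^\theta=O(t^{-\theta/(1-2\theta)})$ if $\theta<1/2$. If $\theta=1/2$, as is the case when $DJ(\Phi)$ is invertible, $y$ decays exponentially. The corresponding decay of $\dot V$ follows by integrating (\ref{forced}), since $\|J(V)\|\le C\|V-\Phi\|$.
\end{proof}

\section{Estimates independent of the length of the chain}

We turn to the Dirichlet chain, with $k$ fixed and $K$ arbitrary. For the potential (\ref{phi4}), our $H$ differs from the Hamiltonian of \cite{FKKKV} by a constant, so that it measures the energy above the vacuum level. A bound on $H$ limits the number of kinks, but not their positions.

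The number of critical values below a given energy may grow with $K$, and the equilibria may be degenerate. We therefore prove a \L{}ojasiewicz inequality that uses boundedly many reference values near each configuration.

\begin{proposition}\label{Punif}
For every $E>0$ there is an integer $N\ge1$ with the following property. For every $K\ge1$ and every $U^*\in\R^K$ with $F(U^*)\le E$, there is a set $\cC\subset\R$ of at most $N$ points such that
\begin{equation}\label{unif}
\dist(F(U),\cC)\le N\|J(U)\|^{1+1/N}\qquad\text{whenever } \|U-U^*\|\le1/N .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that, for each $j$, the assertion with $N=j$ fails for some $K_j$ and $U^*=U^j$. On the unit ball around $U^j$, the quantities $F$, $\|J\|$ and $\|DJ\|$ are bounded independently of $j$. We reach a contradiction if, along a subsequence, we find $r,C,\mu$ and sets $\cC_j$ of at most $\mu$ points with
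\begin{equation}\label{goal}
\dist(F(U),\cC_j)\le C\|J(U)\|^{1+1/\mu}\qquad\text{for }\|U-U^j\|\le r .
\end{equation}
If $\|J(U^j)\|$ stays away from zero, this holds with $\cC_j=\{F(U^j)\}$ and $r$ small. So assume that $\|J(U^j)\|\to0$. If $K_j$ is bounded, a subsequence of $U^j$ converges to an equilibrium, and (\ref{goal}) is the classical inequality \cite{Loj}. So assume also that $K_j\to\infty$.

\emph{Step 1: core and gaps.} The \emph{core} of $U^j$ consists of the sites $1$ and $K_j$ and the moving ends of all bad bonds. Its cardinality is bounded. Its complement consists of intervals, the \emph{gaps}. On a gap and on the two core sites next to it, $U^j$ is within $r_0$ of one vacuum.

Pass to a subsequence along which the number of gaps is constant and each gap has either constant length or length tending to infinity. Add the gaps of constant length to the core. After a further extraction, the core has $m$ sites, arranged in at least two blocks of fixed lengths. The blocks are separated by gaps with fixed vacua and lengths tending to infinity. The restriction of $U^j$ to the core converges to some $x^*\in\R^m$. Let $\cO\subset\C^m$ be the open polydisc of radius $r_0$ around $x^*$.

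\emph{Step 2: elimination of the gaps.} On a gap with vacuum $a$, write the unknown as $a+w_n$. Then (\ref{rec}) becomes
\[
w_n=\frac{k(w_{n-1}+w_{n+1})+g(w_n)}{2k+W''(a)},\qquad g(w)=W''(a)w-W'(a+w).
\]
Prescribe complex boundary values of modulus less than $2r_0$. By (\ref{r0}), the right side maps the set $\{|w_n|\le2r_0\text{ for all }n\}$ into itself. It is a contraction in the sup norm, with factor $\vartheta=(2k+W''(a)/2)/(2k+W''(a))<1$. So there is a unique solution in this set. It is holomorphic in the boundary values, and real when they are real.

The same applies on a half-line. The contraction involves only nearest neighbors, so iterating it gives two further facts. The half-line solution satisfies $|w_n|\le2r_0\vartheta^n$. At the first site of a gap of length $l$, the solution differs from the half-line solution with the same boundary value by at most $4r_0\vartheta^l$.

For $x\in\cO$, let $\hat U^j(x)$ equal $x$ on the core and be given by these solutions on the gaps. Put $F_j(x)=F(\hat U^j(x))$. This function is holomorphic. Since $J(\hat U^j(x))$ vanishes on the gaps, $\nabla F_j(x)$ is the restriction of $-J(\hat U^j(x))$ to the core. Hence $\nabla F_j$ converges uniformly on $\cO$ to a holomorphic map $G$. The map $G$ is obtained by attaching half-line solutions to each block in place of the adjacent gaps.

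At a zero of $G$, each block together with its tails is a complex solution of (\ref{rec}) of one of the two kinds in Lemma \ref{Lush}, up to translation and reflection. These solutions determine the zero. So the analytic set $\{G=0\}$ is countable, and therefore discrete.

\emph{Step 3: comparison.} Let $U$ be real with $\|U-U^j\|\le r\le r_0/2$, and let $j$ be large. The restriction $x$ of $U$ to the core lies in $\cO$. The difference $z=U-\hat U^j(x)$ is supported on the gaps, so $\langle J(\hat U^j(x)),z\rangle=0$. By (\ref{r0}),
\[
c\|z\|^2\le-\langle J(U)-J(\hat U^j(x)),z\rangle=-\langle J(U),z\rangle .
\]
Thus $\|z\|\le C\|J(U)\|$. With Taylor's formula, we get
\begin{equation}\label{comp}
|\nabla F_j(x)|\le C\|J(U)\|,\qquad |F(U)-F_j(x)|\le C\|J(U)\|^2 .
\end{equation}
The choice $U=U^j$ shows that $G(x^*)=0$, and this zero is isolated by Step 2. Now apply Lemma \ref{Lhol} to $F_j$, decrease $r$ so that $x\in\cO'$ for large $j$, and take the real parts of the values it provides. Together with (\ref{comp}), this gives (\ref{goal}).
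\end{proof}

\begin{theorem}\label{T2}
Let $k,\delta>0$ and assume (W). For every $E>0$ there is $C(E)$ such that, for every $K\ge1$, each solution on the Dirichlet chain with $H(0)\le E$ satisfies
\begin{equation}\label{main2}
\int_0^\infty\big(\|\dot U(t)\|+\|J(U(t))\|\big)\,dt\le C(E).
\end{equation}
The same estimate holds on the infinite chain $\Z$.
\end{theorem}
\begin{proof}
Use Lemma \ref{Llyap} with $\rho_0=0$, and take $N$ from Proposition \ref{Punif}. Put $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $\|U(t)-U(t_i)\|=1/N$. If there is no such time, put $t_{i+1}=\infty$ and stop.

Since $F(U(t_i))\le E$, (\ref{unif}) gives (\ref{loj}) between $t_i$ and $t_{i+1}$, with $\theta=1/(N+1)$ and $C_0=N$. By Lemma \ref{Llen},
\[
\int_{t_i}^{t_{i+1}}\Gamma\,dt\le C\big(\cE(t_i)-\cE(t_{i+1})\big)^\theta ,
\]
with $C$ independent of $K$ and $i$. When $t_{i+1}<\infty$, the left side is at least $1/N$, so $\cE$ drops by a fixed amount. As $|\cE|$ is bounded in terms of $E$, so is the number of intervals. Summation proves (\ref{main2}).

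Now let $U$ be a solution on $\Z$ with $H(0)\le E$. If $W$ is periodic, subtract a multiple of the period, so that $|a_\pm|$ are bounded in terms of $E$. Restrict the data to $[-K,K]$ and impose Dirichlet conditions at $\pm(K+1)$. For large $K$, the energy of these data is at most $E+1+k(a_-^2+a_+^2)/2$.

The resulting solutions and their first two time derivatives are bounded uniformly in $n,t,K$. A subsequence converges at each site, together with the velocities, locally uniformly in time. The limit is a bounded solution on $\Z$ with the data of $U$, so it is $U$. Fatou's lemma gives (\ref{main2}).
\end{proof}

\section{An analytic potential without convergence}

We show that (W) cannot be weakened to real analyticity when $d=1$. For $0<\varrho<1$, let
\begin{equation}\label{suris}
W(u)=4k\sum_{l\ge1}\frac{\varrho^l}{l^2}(1-\cos lu),\qquad W'(u)=4k\arg\big(1-\varrho e^{-iu}\big).
\end{equation}
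This potential is real analytic, periodic and nonnegative, with nondegenerate vacua $2\pi\Z$. The preliminaries of Section II and Lemma \ref{LLS} remain valid for it. The recurrence (\ref{rec}) is now one of the integrable maps of Suris \cite{Suris}.

\begin{proposition}
For the potential (\ref{suris}), no finite-energy solution on $\Z$ with $a_-=0$ and $a_+=4\pi$ converges in $\ell^\infty$. The bound (\ref{main2}) for Dirichlet chains fails as well.
\end{proposition}
\begin{proof}
Define $\lambda>1$ by $\lambda+\lambda^{-1}-2=4\varrho/(1-\varrho)$. For real $y$ and $u=4\arctan y$, we have $1-e^{-iu}=4iy/(1+iy)^2$. Hence
\[
\frac{(1+i\lambda y)(1+iy/\lambda)}{(1+iy)^2}=\frac{1-\varrho e^{-iu}}{1-\varrho}.
\]
Taking arguments, continuously from $y=0$, shows that $x_n=4\arctan(\lambda^nz)$ solves (\ref{rec}) for every real $z$. These solutions fill the one-dimensional unstable manifold of the saddle $(0,0)$. So every equilibrium tending to $0$ at $-\infty$ tends to $0$ or $\pm2\pi$ at $+\infty$.

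A solution as in the statement stays in $A+\ell^2$. A uniform limit would be an equilibrium joining $0$ to $4\pi$, and there is none. If (\ref{main2}) held for Dirichlet chains, the last part of the proof of Theorem \ref{T2} would show that this solution has finite length, and so converges.
\end{proof}

\section{Conclusions}

Convergence to a single equilibrium, known for the finite dissipative $\phi^4$ chain \cite{FKKKV}, holds on the infinite lattice in every dimension and at every coupling. In one dimension, the length of the orbit is bounded in terms of the energy, uniformly in the size of the system. Both results rest on pinning, and the example of Section V shows that they can fail without it.

Several questions remain open. Our constants are not explicit, because Lemma \ref{Lush} gives no lower bound on the pinning force, and it would be useful to know how they grow as $k\to\infty$. We have not proved an analogue of Theorem \ref{T2} for $d\ge2$. Our argument would require that localized complex equilibria be isolated. Finally, Theorem \ref{T1} does not cover data with infinitely many kinks or droplets, for which the coarsening results of \cite{Slij} suggest that further hypotheses are needed.

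\appendix
\section{Two forms of the \L{}ojasiewicz inequality}

We use the following result \cite[Corollary 5.5]{HJ11}. Let $\mathcal F$ be analytic near a critical point $\phi$ in a real Hilbert space. Suppose that its Hessian at $\phi$ has finite-dimensional kernel and becomes invertible after adding a compact operator. Then $|\mathcal F(u)-\mathcal F(\phi)|^{1-\theta}\le C\|\nabla\mathcal F(u)\|$ near $\phi$, for some $\theta\in(0,1/2]$.

\begin{lemma}\label{LLS}
Let $\Phi\in A+\ell^2$ be an equilibrium. There are $r,C>0$ and $\theta\in(0,1/2]$ such that $|F(U)-F(\Phi)|^{1-\theta}\le C\|J(U)\|$ for $\|U-\Phi\|\le r$. If $DJ(\Phi)$ is invertible, one can take $\theta=1/2$.
\end{lemma}
\begin{proof}
Since $\Phi$ is bounded, Cauchy's estimates give $|W^{(l)}(\Phi_n)|\le l!\,C^l$ uniformly in $n$. Also $\sum_n|z_n|^l\le\|z\|^l$ for $l\ge2$. So $z\mapsto F(\Phi+z)$ is analytic near $0\in\ell^2$.

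Its Hessian is the sum of the positive definite operator $-k\Delta+W''(A_n)$ and of multiplication by $W''(\Phi_n)-W''(A_n)$. The latter sequence tends to zero, so that operator is compact, and the quoted result applies. If the Hessian is invertible, then $|F(U)-F(\Phi)|\le C\|U-\Phi\|^2\le C\|J(U)\|^2$ near $\Phi$.
\end{proof}

Uniform gradient inequalities are familiar for definable families of functions; see \cite{Kurdyka} for the o-minimal theory. The functions $F_j$ of Section IV are not given as such a family, so we prove directly the version that we need. The facts on proper holomorphic maps used below can be found in \cite{Chirka}.

\begin{lemma}\label{Lhol}
Let $F_j$ be holomorphic on an open set $\cO\subset\C^m$, with $\nabla F_j\to G$ uniformly. Let $x^*$ be an isolated zero of $G$, of multiplicity $\mu$. There are a neighborhood $\cO'$ of $x^*$ and a constant $C$ such that, for all large $j$,
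\[
\dist(F_j(x),\cC_j)\le C|\nabla F_j(x)|^{1+1/\mu}\qquad\text{for } x\in\cO',
\]
where $\cC_j\subset\C$ has at most $\mu$ points.
\end{lemma}
\begin{proof}
Take a closed ball $\cB\subset\cO$ around $x^*$ containing no other zero of $G$, and $s>0$ with $|G|\ge3s$ on $\partial\cB$. Let $j$ be so large that $|\nabla F_j-G|<s/2$. Then $\nabla F_j$ maps $\{x\in\cB:|\nabla F_j(x)|<2s\}$ properly onto the ball $\{|y|<2s\}$. It is a branched covering, with $\mu$ sheets by Rouch\'e's theorem. Let $\cC_j$ be the set of values of $F_j$ on the fiber over $0$, and let $\cO'=\{x\in\operatorname{int}\cB:|G(x)|<s/2\}$.

Fix $x\in\cO'$ and put $y=\nabla F_j(x)$, so that $|y|<s$. We may assume $y\ne0$. The preimage of the complex line through $y$ is an analytic curve, which is a branched covering of a disc. So there is a continuous path $x(\tau)$, $0\le\tau\le1$, smooth except at finitely many points, with $x(1)=x$ and $\nabla F_j(x(\tau))=\tau y$.

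Put $\xi=y/|y|$ and $u(\tau)=\xi\cdot x(\tau)$, where the dot is the bilinear product. Consider the polynomial
\[
p(y',T)=\prod_{x'\in\cB,\ \nabla F_j(x')=y'}(T-\xi\cdot x'),
\]
the fiber being counted with multiplicity. Its coefficients are holomorphic for $|y'|<2s$ and bounded independently of $j$ and $\xi$. By Cauchy's estimates, they are uniformly Lipschitz for $|y'|\le s$.

Since $p(\tau y,u(\tau))=0$, we get $|p(0,u(\tau))|\le C|y|$. Thus $u(\tau)$ lies in a union of $\mu$ fixed discs of radius $(C|y|)^{1/\mu}$. By continuity, its oscillation is at most $2\mu(C|y|)^{1/\mu}$. Finally $\frac d{d\tau}F_j(x(\tau))=|y|\,\tau u'(\tau)$, and integration by parts gives
\[
|F_j(x)-F_j(x(0))|=|y|\,\Big|\int_0^1\big(u(1)-u(\tau)\big)\,d\tau\Big|\le C|y|^{1+1/\mu}.
\]
As $F_j(x(0))\in\cC_j$, the lemma follows.
\end{proof}

\end{document}
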